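\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, mathtools}
\usepackage[centering, vscale=0.8, hscale=0.7, letterpaper]{geometry}
\usepackage[colorlinks, citecolor=black, linkcolor=black, urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ma}{MA}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\fut}{Fut}
\DeclareMathOperator{\fs}{FS}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\an}{\mathrm{an}}
\newcommand{\na}{\mathrm{NA}}
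\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\eps}{\varepsilon}

\title[K-semistability of log Fano cones]{A Short Proof of the Criteria for K-semistability of Log Fano Cone Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu and Wu proved that K-semistability of a log Fano cone singularity is detected by special test configurations, by the $\delta$-invariant, and by the non-Archimedean Mabuchi and Ding functionals. We give a short proof of their theorem. One direction follows from a closed formula for the Futaki invariant of a normal test configuration, valid for every Reeb field. The other follows by approximating a valuation with Koll\'ar components.
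\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
K-semistability of a log Fano pair has several equivalent descriptions, and much of the theory depends on passing between them. It can be checked on special test configurations~\cite{LX14}, it agrees with Ding semistability~\cite{BBJ, Fuj19}, and it is expressed by an inequality between two invariants of valuations~\cite{Fuj19, Li17, BlJ20}.

The local counterparts of log Fano pairs are the log Fano cone singularities $(X,B;\xi)$, which are polarized by a possibly irrational Reeb field $\xi$. Their K-stability was defined by Collins and Sz\'ekelyhidi~\cite{CS18}, following~\cite{MSY}. Liu and Wu~\cite{LW24} showed that the descriptions above remain equivalent for cones. The obstacle is that an irrational Reeb field has no projective quotient, so the usual intersection formula for the Futaki invariant is not available. In this paper we replace that formula by a computation with Hilbert series, which leads to a short proof of their theorem.

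Let $n=\dim X$, and let $A$ be the log discrepancy function of $(X,B)$. For a torus invariant norm or valuation $\chi$ with volume $S(\chi;\xi)$, and for an invariant valuation $v$, put
\[
\tS(\chi)\coloneqq \frac{n+1}{n}A(\xi)S(\chi;\xi),\qquad \beta(v)\coloneqq A(v)-\tS(v).
\]
The definitions are recalled in Section~\ref{sec:prelim}. A normal test configuration determines a norm $\chi$. If its central fiber is $\sum_i\mu_iE_i$, it also determines valuations $w_i$, the restrictions of $\mu_i^{-1}\ord_{E_i}$ to the function field of $X$.

\begin{thm}\label{thm:fut}
For every normal test configuration $(\cX,\cB;\xi,\eta)$ of a log Fano cone singularity $(X,B;\xi)$,
\[
\fut(\cX,\cB;\xi,\eta)=\sum_i\theta_i\Big(A(w_i)+1-\frac1{\mu_i}\Big)-\tS(\chi).
\]
Here $\theta_i>0$ is the fraction of the volume of the central fiber carried by $\mu_iE_i$, so $\sum_i\theta_i=1$.
\end{thm}

Since $\chi\le w_i$, the formula gives $\fut\ge\sum_i\theta_i\beta(w_i)$. This is the implication (5)~$\Rightarrow$~(1) in the theorem of Liu and Wu, which we reprove in full.

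\begin{thm}[{\cite[Theorem 1.2]{LW24}}]\label{thm:main}
For a log Fano cone singularity $(X,B;\xi)$, these conditions are equivalent:
\begin{enumerate}
\item $(X,B;\xi)$ is K-semistable;
\item $M^{\na}\ge0$ on $\cH^{\na}(\xi)$;
\item $D^{\na}\ge0$ on $\cH^{\na}(\xi)$;
\item every special test configuration of $(X,B;\xi)$ has nonnegative Futaki invariant;
\item $\delta(X,B;\xi)\ge1$.
\end{enumerate}
\end{thm}

Conditions (2) and (3) also follow from (5) by the monotonicity of $\tS$. Conversely, each of (1)--(4) forces $\beta\ge0$ on invariant Koll\'ar components, and the next result then gives (5).

\begin{thm}\label{thm:approx}
Let $v$ be an invariant valuation with $A(v)<\infty$. There are invariant Koll\'ar components $E_k$ over the cone point and numbers $c_k>0$ such that
\[
\limsup_{k\to\infty}\beta(c_k\ord_{E_k})\le\beta(v).
\]
\end{thm}

Let us compare this with the earlier proofs. In~\cite{LW24}, the inequalities $D^{\na}\le M^{\na}\le\fut$ are imported from projective quotients. This takes orbifold Riemann--Roch and the continuity in $\xi$ of the entropy and of $L^{\na}$. The implication (5)~$\Rightarrow$~(3) uses the duality with measures of finite energy from~\cite{Wu24}. The equivalence (4)~$\Leftrightarrow$~(5) is quoted from Huang~\cite{Hua22}, and rests on the minimization of the normalized volume~\cite{LX18, XZ21}. Later Wang~\cite{Wan25} showed algebraically that (5) is equivalent to Ding semistability for filtrations. His comparison of the Ding and Futaki invariants, for $\QQ$-Gorenstein test configurations, still perturbs the Reeb field.

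None of these results is used here. Besides standard facts on valuations, semigroups and graded modules, the proof of (1)~$\Leftrightarrow$~(4)~$\Leftrightarrow$~(5) quotes one theorem: the log canonical threshold of an ideal supported at a point is computed by a Koll\'ar component. Conditions (2) and (3) are phrased in terms of the Monge--Amp\`ere operator of~\cite{Wu22}, so for them we also need its basic properties. They enter through Proposition~\ref{prop:dictionary}, the only place where $\xi$ is approximated by rational vectors.

Several of the ideas come from elsewhere. For rational $\xi$, Theorem~\ref{thm:fut} is a form of the intersection formula in~\cite{BHJ17}, and a global formula for smooth test configurations of cones appears in~\cite{ACL}. Stanley's duality for Hilbert series~\cite{Sta78} was applied to $\QQ$-Gorenstein klt cones in~\cite{CS19}; see also~\cite{BCB} for the link between second Laurent coefficients and divisors. Our point is to apply this duality to the \emph{total space} of a test configuration, which is itself a cone and needs only to be normal. Koll\'ar components attached to valuation ideals were used in~\cite{LX20, Xu20} for the normalized volume. The closest precedent for Theorem~\ref{thm:approx}, and for our direct proof of (5)~$\Rightarrow$~(3), is~\cite{Wan25}, where reduced uniform Ding stability is reduced to Koll\'ar components by approximating filtrations.

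\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and proves what we need about $A$ and $S$. Theorem~\ref{thm:fut} is proved in Section~\ref{sec:local} and Theorem~\ref{thm:approx} in Section~\ref{sec:val}. Section~\ref{sec:na} treats the non-Archimedean functionals, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Log Fano cone singularities}
The ground field $\kk$ is algebraically closed of characteristic zero. Let $\TT=\GG_m^r$, with weight lattice $M$ and dual lattice $N$.

\begin{defn}
A \emph{log Fano cone singularity} $(X,B;\xi)$ consists of an affine klt pair $(X=\Spec R,B)$ with an effective $\TT$-action, such that $R=\bigoplus_{\alpha\in M}R_\alpha$ has $R_0=\kk$, and a \emph{Reeb field} $\xi$, that is, a vector in $N_\RR$ which is positive on the nonzero weights of $R$.
\end{defn}

We assume $n=\dim X\ge2$, as the definition of the Futaki invariant does. The ideal $\fm=\bigoplus_{\alpha\ne0}R_\alpha$ defines the cone point $o$. We call nonzero eigenvectors \emph{homogeneous}, and write $\deg f=\la\xi,\alpha\ra$ if $f$ has weight $\alpha$.

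Put $K=\kk(X)$. Since the action is effective, there are homogeneous $x_1,\dots,x_r\in K$ whose weights form a basis of $M$. Then $R\subset K^\TT[x_1^{\pm1},\dots,x_r^{\pm1}]$ and $K=K^\TT(x_1,\dots,x_r)$.

Fix $m>0$ such that $m(K_X+B)$ is Cartier. A graded invertible $R$-module is free by Nakayama's lemma. So there is a homogeneous rational $m$-canonical form $\omega$ with
\[
\dv_X\omega=-mB.
\]
We write its weight as $m\kappa$, with $\kappa\in M_\QQ$.

\subsection{Valuations and log discrepancies}
Valuations are real valued and trivial on $\kk$. A valuation on $K$ need not have a center on $X$. It is \emph{invariant} if $v(\sum f_\alpha)=\min v(f_\alpha)$ for $f_\alpha\in R_\alpha$. For $c\in\RR$, the \emph{twist} $(c\xi)*v$ of an invariant valuation is the invariant valuation with value $v(f)+c\deg f$ on homogeneous $f$. We write $v_\xi$ for the twist of the trivial valuation by $\xi$.

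Let $X^{\an}$ be the space of semivaluations on $R$. Its \emph{link} is $X_0=\{v: v(\fm)=0\}$, and $X_0^\TT$ is the set of invariant points of $X_0$. An invariant valuation $v$ has exactly one twist in $X_0$. If $f_j\in\fm$ are homogeneous generators of $R$, this twist is
\begin{equation}\label{eq:bar}
\bar v=(-c\xi)*v,\qquad c=\min_j\frac{v(f_j)}{\deg f_j}.
\end{equation}

We use the log discrepancy $A_W$ of a smooth variety $W$ as constructed in~\cite[\S\S4--5]{JM12}. For a log smooth pair $(W',D)$ over $W$, it is linear in the weights of a monomial valuation. In general $A_W(v)=\sup A_W(v_D)$, where $v_D$ is the retraction of $v$ to the monomial valuations of $(W',D)$. The net $(v_D)$ converges pointwise to $v$, and $A_W$ is lower semicontinuous.

For a nonzero rational $m$-canonical form $\sigma$ of a function field, set
\[
A_\sigma(v)\coloneqq A_W(v)+\tfrac1m v(\dv_W\sigma),
\]
where $W$ is a smooth model on which $v$ has a center. This does not depend on $W$. We put $A\coloneqq A_\omega$ and $A(\xi)\coloneqq A(v_\xi)$. On valuations with a center on $X$, the function $A$ is the usual log discrepancy of $(X,B)$. On points of $X^{\an}$ that are not valuations, $A=+\infty$.

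\begin{lem}\label{lem:gauss}
Let $K'$ be a function field with an $m$-canonical form $\sigma'$ and a valuation $v'$, and let $\zeta\in\RR^l$. On the field of rational functions $K'(y_1,\dots,y_l)$, define
\[
\sigma=\sigma'\wedge\Big(\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_l}{y_l}\Big)^{m},\qquad
v\Big(\sum h_\alpha y^\alpha\Big)=\min_\alpha\{v'(h_\alpha)+\la\zeta,\alpha\ra\}.
\]
Then $A_\sigma(v)=A_{\sigma'}(v')$. If $v'$ is quasi-monomial, so is $v$.
\end{lem}

\begin{proof}
After inverting some of the $y_i$, we may assume all $\zeta_i\ge0$. For a smooth projective model $W$ of $K'$, the claim reads $A_{W\times\AA^l}(v)=A_W(v')+\sum\zeta_i$. If $v'$ is monomial on $(W',D)$, then $v$ is monomial on the product of $(W',D)$ with $(\AA^l,\{y_1\cdots y_l=0\})$, and the equality holds by definition.

In general, let $v_D$ be the extension of $v'_D$ with weights $\zeta$. It is the retraction of $v$ to the product pair, so $A_{W\times\AA^l}(v)\ge\sup A_{W\times\AA^l}(v_D)=A_W(v')+\sum\zeta_i$. Since $v_D\to v$, lower semicontinuity gives the opposite inequality.
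\end{proof}

Apply this to $K=K^\TT(x_1,\dots,x_r)$. Every invariant valuation has the above shape, and $\omega=x^{m\kappa}\sigma$ for some $\sigma'$. Hence $A(v)=A_{\sigma'}(v')+\la\zeta,\kappa\ra$, which gives
\begin{equation}\label{eq:twistA}
A(\xi)=\la\xi,\kappa\ra,\qquad A((c\xi)*v)=A(v)+cA(\xi).
\end{equation}
If $v$ is divisorial, then $v'$ is divisorial or trivial by Abhyankar's inequality (see~\cite[Lemma 4.1]{BHJ17}). So all twists of an invariant divisorial valuation are quasi-monomial.

\subsection{Norms and their volumes}
A \emph{norm} is a function $\chi\colon R\setminus\{0\}\to\RR$, extended by $\chi(0)=\infty$, such that
\[
\chi(f+g)\ge\min\{\chi(f),\chi(g)\},\quad \chi(fg)\ge\chi(f)+\chi(g),\quad \chi\Big(\sum f_\alpha\Big)=\min\chi(f_\alpha),
\]
and $|\chi(f)|\le C\deg f$ for some constant $C$ and all homogeneous $f$. Norms are twisted in the same way as valuations.

An invariant valuation $v$ with $A(v)<\infty$ is a norm. Indeed, after a twist it is centered at $o$, and Izumi's inequality~\cite{Li18} bounds it by a multiple of the $\fm$-adic order, hence by a multiple of $v_\xi$.

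The \emph{jumping numbers} of $\chi$ on $R_\alpha$ are its values $\lambda$, each counted $\dim\{\chi\ge\lambda\}/\{\chi>\lambda\}$ times. Let $N(k)$ be the dimension of $\bigoplus_{\la\xi,\alpha\ra\le k}R_\alpha$, and let $\Sigma_\chi(k)$ be the sum of the jumping numbers on these $R_\alpha$. The \emph{volume} of $\chi$ is
\[
S(\chi;\xi)\coloneqq\lim_{k\to\infty}\frac{\Sigma_\chi(k)}{kN(k)}.
\]

\begin{lem}\label{lem:S}
This limit exists and is continuous in $\xi$. Moreover:
\begin{enumerate}
\item $\tS$ is increasing and positively homogeneous, and $\tS((c\xi)*\chi)=\tS(\chi)+cA(\xi)$;
\item if $\chi_k\ge0$ and $\liminf_k\chi_k(f)\ge\chi(f)$ for all homogeneous $f$, then $\liminf_k\tS(\chi_k)\ge\tS(\chi)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the concave transform of~\cite{BC11, WN12}. Take the valuation $\nu'\colon (K^\TT)^\times\to\ZZ^{n-r}$ of a flag on a smooth model of $K^\TT$, and put $\nu(hx^\alpha)=(\alpha,\nu'(h))$ for $h\in (K^\TT)^\times$. The values of $\nu$ on homogeneous elements of $R$ form a semigroup $\Gamma$ which generates $M\oplus\ZZ^{n-r}\cong\ZZ^n$. Define a superadditive function on $\Gamma$ by
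\[
g_\chi(\gamma)=\max\{\chi(f): f\in R\text{ homogeneous},\ \nu(f)=\gamma\}.
\]
On any subspace of $R_\alpha$, the number of values of $\nu$ equals the dimension. So the values of $g_\chi$ over $\alpha$ are exactly the jumping numbers on $R_\alpha$.

Let $U\subset\RR^n$ be the interior of the convex cone spanned by $\Gamma$. Let $\ell(\alpha,\cdot)=\la\xi,\alpha\ra$ and $\Delta=U\cap\{\ell<1\}$. By Khovanskii's theorem~\cite[Theorem 1.6]{KK12}, if $p\in U$, then lattice points of the form $kp+O(1)$ lie in $\Gamma$ for $k\gg0$. As $N(k)=O(k^n)$, the open convex set $\Delta$ has finite volume, so it is bounded. For $p\in U$ put
\[
G_\chi(p)=\sup\Big\{\sum t_jg_\chi(\gamma_j): p=\sum t_j\gamma_j,\ t_j\ge0,\ \gamma_j\in\Gamma\Big\},
\]
the sums being finite. This function is finite and concave, hence continuous.

We claim that $g_\chi(\lfloor kp\rfloor)/k\to G_\chi(p)$. A twist adds a multiple of $\ell$ to $g_\chi$ and $G_\chi$, so we may assume $\chi\ge0$. The upper bound follows from $g_\chi\le G_\chi$. For the lower bound, write $p=\sum t_j\gamma_j$ and let $0<\tau<1$. The point $\lfloor kp\rfloor-\sum\lfloor\tau kt_j\rfloor\gamma_j=(1-\tau)kp+O(1)$ lies in $\Gamma$ for $k\gg0$. Therefore $g_\chi(\lfloor kp\rfloor)\ge\sum\lfloor\tau kt_j\rfloor g_\chi(\gamma_j)$, and the claim follows. Dominated convergence now gives
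\begin{equation}\label{eq:asymp}
\frac{N(k)}{k^n}\to\vol(\Delta),\qquad \frac{\Sigma_\chi(k)}{k^{n+1}}\to\int_\Delta G_\chi.
\end{equation}

Thus $S(\chi;\xi)$ is the mean of $G_\chi$ over $\Delta$. It is continuous in $\xi$ because $U$ and $G_\chi$ do not depend on $\xi$. Part (1) follows, since the mean of $\ell$ is $\frac n{n+1}$. In (2), the definitions give $\liminf g_{\chi_k}\ge g_\chi$ and then $\liminf G_{\chi_k}\ge G_\chi$, so Fatou's lemma applies.
\end{proof}

By~\eqref{eq:twistA} and Lemma~\ref{lem:S}, the function $\beta=A-\tS$ is positively homogeneous and unchanged by twists.

\section{Local K-stability and the Futaki invariant}\label{sec:local}

\subsection{Hilbert series}
Let a torus act on an affine scheme $Z$ of dimension $d$, and let $\zeta$ be a real coweight. Assume that $\cO(Z)$ is a quotient of a polynomial ring $P=\kk[y_1,\dots,y_h]$ whose variables are homogeneous of positive $\zeta$-degree. For a finitely generated graded $P$-module $Q$, put
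\[
F_Q(s)=\sum_\alpha e^{-s\la\zeta,\alpha\ra}\dim Q_\alpha.
\]
A finite graded free resolution writes $F_Q$ as a finite sum of terms $\pm e^{-s\la\zeta,\alpha\ra}$ divided by $\prod_j(1-e^{-s\deg_\zeta y_j})$. So $F_Q$ is meromorphic, and its Laurent coefficients at $s=0$ are smooth in $\zeta$. The pole has order $\dim Q$ and positive leading coefficient, because the part of $Q$ of degree at most $k$ has dimension comparable to $k^{\dim Q}$. Write
\[
F_Z(s)\coloneqq F_{\cO(Z)}(s)=e_0(Z)s^{-d}+e_1(Z)s^{1-d}+O(s^{2-d}),
\]
and extend $e_0$ linearly to invariant cycles of a given dimension. Filtering $Q$ by shifts of quotients of $P$ by homogeneous primes shows that the leading coefficient of $F_Q$ is $e_0$ of the top-dimensional cycle of $Q$.

\begin{lem}\label{lem:duality}
Suppose that $Z$ is a normal variety. If $\sigma$ is a homogeneous rational $m$-canonical form on $Z$, of $\zeta$-degree $ma$, then
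\[
2e_1(Z)=a\,e_0(Z)-e_0\big(\tfrac1m\dv\sigma\big).
\]
\end{lem}

\begin{proof}
Let $Q$ be a graded reflexive $\cO(Z)$-module of rank one, and let $q\in Q$ be homogeneous. Since $F_Q=e^{-s\deg_\zeta q}F_Z+F_{Q/\cO(Z)q}$, the coefficient of $s^{1-d}$ in $F_Q$ is
\begin{equation}\label{eq:rankone}
e_1(Z)-(\deg_\zeta q)\,e_0(Z)+e_0(\dv q).
\end{equation}
Taking $Q=\cO(Z)$ gives $e_0(\dv f)=(\deg_\zeta f)\,e_0(Z)$ for homogeneous functions $f$. Two choices of $\sigma$ differ by a ratio of such functions, so the right side of the asserted formula does not depend on $\sigma$. We may therefore take $\sigma=q^m$, with $q$ in the canonical module $\omega_Z$. By~\eqref{eq:rankone}, it remains to show that the coefficient of $s^{1-d}$ in $F_{\omega_Z}$ is $-e_1(Z)$.

The module $\omega_P=P\,dy_1\wedge\dots\wedge dy_h$ satisfies $F_{\omega_P}(s)=(-1)^hF_P(-s)$. Applying $\Hom_P(-,\omega_P)$ to a graded free resolution of $\cO(Z)$ gives
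\[
\sum_i(-1)^iF_{\Ext^i_P(\cO(Z),\omega_P)}(s)=(-1)^hF_Z(-s).
\]
The module with $i=h-d$ is $\omega_Z$. The others are supported on the singular locus of $Z$, which has dimension at most $d-2$. Hence $F_{\omega_Z}(s)=(-1)^dF_Z(-s)+O(s^{2-d})$, as required.
\end{proof}

\subsection{Test configurations}
Grade $R[t^{\pm1}]$ by $M\oplus\ZZ$, giving $t^{-\lambda}R_\alpha$ the weight $(\alpha,\lambda)$. Let $\eta$ be the coweight $(\alpha,\lambda)\mapsto\lambda$. Write $B=\sum c_jB_j$.

\begin{defn}
A \emph{normal test configuration} $(\cX,\cB;\xi,\eta)$ is given by a normal, finitely generated, graded $\kk[t]$-subalgebra $\cR\subsetneq R[t^{\pm1}]$ with $\cR[t^{-1}]=R[t^{\pm1}]$. Here $\cX=\Spec\cR$ and $\cB=\sum c_j\cB_j$, where $\cB_j$ is the closure of $B_j\times\GG_m$. The schemes cut out by $t$ in $\cX$ and $\cB_j$ are denoted by $\cX_0$ and $\cB_{j,0}$. The test configuration is \emph{special} if $K_\cX+\cB$ is $\QQ$-Cartier and $(\cX,\cB+\cX_0)$ is plt.
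\end{defn}

The associated norm is $\chi(f)=\max\{\lambda: t^{-\lambda}f\in\cR\}$, and $\cO(\cX_0)=\gr_\chi R$.

The algebra $\cR$ is generated by $t$ and finitely many elements $t^{-\lambda}f$ with $f\in\fm$ homogeneous. For $\eps$ near $0$, the latter have positive degree with respect to
\[
\zeta=\xi-\eps\eta,
\]
while $t$ has degree $\eps$. So for an invariant subscheme $Z\subset\cX_0$ of dimension $d$, the coefficients $e_i(Z)$ are smooth functions of $\eps$ near $0$. At $\eps=0$, the series $F_Z$ is the index character of~\cite{CS18}, and $s^{-1}\partial_\eps F_Z$ is the weight character. Their normalized coefficients $a_i(Z)$ and $b_i(Z)$ are thus given by
\begin{equation}\label{eq:ab}
\begin{aligned}
e_0(Z)&=(d-1)!\,a_0(Z)+\eps\,d!\,b_0(Z)+O(\eps^2),\\
e_1(Z)&=(d-2)!\,a_1(Z)+\eps\,(d-1)!\,b_1(Z)+O(\eps^2).
\end{aligned}
\end{equation}
We omit $Z$ when $Z=\cX_0$, and extend $e_0$, $a_0$ and $b_0$ linearly to $\cB_0=\sum c_j\cB_{j,0}$.

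\begin{defn}[\cite{CS18, LW24}]\label{def:fut}
The \emph{Futaki invariant} is
\[
\fut(\cX,\cB;\xi,\eta)=\frac{\big(2a_1-a_0(\cB_0)\big)b_0-\big(2b_1-b_0(\cB_0)\big)a_0}{a_0^2}.
\]
The cone $(X,B;\xi)$ is \emph{K-semistable} if this is nonnegative for all normal test configurations.
\end{defn}

For a valuation $w$ on $K$, let $\hat w(\sum f_\lambda t^\lambda)=\min\{w(f_\lambda)+\lambda\}$ be its Gauss extension to $K(t)$. Put $\Omega=\omega\wedge(dt/t)^m$. Lemma~\ref{lem:gauss} gives
\begin{equation}\label{eq:gauss}
A_\Omega(\hat w)=A(w).
\end{equation}
Write $\dv_\cX t=\sum\mu_iE_i$. Each $E_i$ is $\TT\times\GG_m$-invariant, so $\ord_{E_i}=\mu_i\hat w_i$ for an invariant valuation $w_i$ on $K$. Since $\hat w_i\ge0$ on $\cR$, we have
\begin{equation}\label{eq:dominate}
\chi\le w_i.
\end{equation}
By~\eqref{eq:gauss}, $1+\frac1m\ord_{E_i}\Omega=\mu_iA(w_i)$. So $A(w_i)$ is finite and
\begin{equation}\label{eq:div}
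\tfrac1m\dv_\cX\Omega=-\cB+\sum_i\big(\mu_iA(w_i)-1\big)E_i.
\end{equation}
Finally, $e_0(\cX_0)=\sum\mu_ie_0(E_i)$, so the numbers $\theta_i\coloneqq\mu_ia_0(E_i)/a_0$ are positive with sum $1$.

\subsection{The formula for the Futaki invariant}
\begin{proof}[Proof of Theorem~\ref{thm:fut}]
For small $\eps>0$, all generators of $\cR$ have positive $\zeta$-degree, so Lemma~\ref{lem:duality} applies to $\cX$. The form $\Omega$ has weight $(m\kappa,0)$, hence $\zeta$-degree $mA(\xi)$. By~\eqref{eq:div},
\[
2e_1(\cX)-e_0(\cB)=A(\xi)e_0(\cX)-\sum_i\big(\mu_iA(w_i)-1\big)e_0(E_i).
\]
As $t$ is a nonzerodivisor of degree $\eps$, we have $F_\cX=F_{\cX_0}/(1-e^{-\eps s})$, and similarly for each $\cB_j$. Therefore
\[
e_0(\cX)=\frac{e_0(\cX_0)}\eps,\qquad e_1(\cX)=\frac{e_1(\cX_0)}\eps+\frac12\sum_i\mu_ie_0(E_i),\qquad e_0(\cB)=\frac{e_0(\cB_0)}\eps.
\]
Substituting and multiplying by $\eps$, we obtain
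\[
2e_1(\cX_0)-e_0(\cB_0)=A(\xi)e_0(\cX_0)-\eps\sum_i\big(\mu_iA(w_i)+\mu_i-1\big)e_0(E_i).
\]
Compare the terms of order $0$ and $1$ in $\eps$, using~\eqref{eq:ab}:
\begin{align*}
2a_1-a_0(\cB_0)&=(n-1)A(\xi)a_0,\\
2b_1-b_0(\cB_0)&=nA(\xi)b_0-a_0\sum_i\theta_i\big(A(w_i)+1-\mu_i^{-1}\big).
\end{align*}
Definition~\ref{def:fut} now reads
\[
\fut(\cX,\cB;\xi,\eta)=\sum_i\theta_i\big(A(w_i)+1-\mu_i^{-1}\big)-A(\xi)\frac{b_0}{a_0}.
\]
The index and weight characters of $\cX_0$ are $s\int_0^\infty e^{-sk}N(k)\,dk$ and $s\int_0^\infty e^{-sk}\Sigma_\chi(k)\,dk$. By~\eqref{eq:asymp}, $a_0=n\vol(\Delta)$ and $b_0=(n+1)\int_\Delta G_\chi$. Hence $A(\xi)b_0/a_0=\tS(\chi)$.
\end{proof}

\section{The valuative criterion and Koll\'ar components}\label{sec:val}

\begin{defn}[\cite{XZ21, Hua22, LW24}]
The \emph{$\delta$-invariant} is $\delta(X,B;\xi)=\inf_vA(v)/\tS(v)$, where $v$ ranges over the nontrivial valuations in $X_0^\TT$ with $A(v)<\infty$.
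\end{defn}

We have $\beta(v)=\beta(\bar v)$, and $\beta$ vanishes on the trivial valuation. Hence
\begin{equation}\label{eq:delta}
\delta(X,B;\xi)\ge1\iff\beta(v)\ge0\text{ for all invariant valuations $v$ with }A(v)<\infty.
\end{equation}

A \emph{Koll\'ar component} is a prime divisor $E=\pi^{-1}(o)$ on a normal variety $Y$, where $\pi\colon Y\to X$ is projective and an isomorphism over $X\setminus\{o\}$, the divisor $-E$ is $\QQ$-Cartier and ample, and $(Y,B_Y+E)$ is plt. Here $B_Y$ is the strict transform of $B$.

Recall that for an $\fm$-primary ideal $\fa$, the log canonical threshold $\lct(\fa)$ with respect to $(X,B)$ is the infimum of $A(v)/v(\fa)$ over all valuations centered at $o$. The following consequence of~\cite{BCHM} is our only input from the Minimal Model Program. It holds for every klt singularity.

\begin{thm}[{\cite[proof of Lemma 1]{Xu14}, \cite[Proposition 2.10]{LX20}}]\label{thm:xu}
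For every $\fm$-primary ideal $\fa$ there is a Koll\'ar component $E$ with $\lct(\fa)=A(\ord_E)/\ord_E(\fa)$.
\end{thm}

If $\fa$ is $\TT$-invariant, then so is $\ord_E$. Indeed, on an equivariant log resolution of $(X,B,\fa)$, a divisor computing the threshold is monomial along a stratum of the simple normal crossing boundary. The components and strata of this boundary are invariant because $\TT$ is connected.

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
After a twist, we may assume that $v$ is centered at $o$. The ideals $\fa_k=\{f\in R: v(f)\ge k\}$, for $k\geq 1$, are then invariant and $\fm$-primary. Let $E_k$ be a Koll\'ar component computing $\lct(\fa_k)$, and scale $u_k=c_k\ord_{E_k}$ so that $u_k(\fa_k)=k$. Then
\[
A(u_k)=k\lct(\fa_k)\le \frac{kA(v)}{v(\fa_k)}\le A(v).
\]
For homogeneous $f\in\fm$ we have $f^{\lceil k/v(f)\rceil}\in\fa_k$, so
\[
u_k(f)\ge\frac{k}{\lceil k/v(f)\rceil}\longrightarrow v(f).
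\]
By Lemma~\ref{lem:S}(2), $\liminf\tS(u_k)\ge\tS(v)$. Hence $\limsup\beta(u_k)\le\beta(v)$.
\end{proof}

It is well known that Koll\'ar components give special test configurations~\cite{LX20, LWX}. We include a proof, which is short given~\eqref{eq:div}.

\begin{lem}\label{lem:special}
Let $E$ be an invariant Koll\'ar component and $w=\ord_E$. Then
\[
\cR=\bigoplus_{\lambda\in\ZZ}t^{-\lambda}\{f\in R: w(f)\ge\lambda\}
\]
defines a special test configuration with norm $w$ and Futaki invariant $\beta(w)$.
\end{lem}

\begin{proof}
The algebra $\cR$ is finitely generated because $-E$ is ample. It is normal, being the intersection of $R[t^{\pm1}]$ with the valuation ring of $\hat w$. Since $\cR/t\cR=\gr_wR$ is a domain, $\cX_0$ is integral and $\ord_{\cX_0}=\hat w$. Theorem~\ref{thm:fut} gives $\fut=\beta(w)$.

By~\eqref{eq:div}, the form $t^{-mA(w)}\Omega$ has divisor $-m(\cB+\cX_0)$. So $K_\cX+\cB$ is $\QQ$-Cartier. By~\eqref{eq:gauss}, a Gauss extension $\hat u$ centered on $\cX$ has log discrepancy $A(u)-A(w)$ with respect to $(\cX,\cB+\cX_0)$.

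This pair is klt away from $\cX_0$. To see that it is plt, it suffices to check the exceptional divisors over $\cX_0$ on a $\TT\times\GG_m$-equivariant log resolution. Their valuations are multiples of Gauss extensions $\hat u$, with $u$ divisorial and $u\ne w$. As $\hat u\ge0$ on $\cR$, we have $u\ge w$ on $R$. Since $\cO_Y(-kE)$ is globally generated for divisible $k$, this gives $u(E)\ge1$. Therefore
\[
A(u)=A_{(Y,B_Y+E)}(u)+u(E)A(w)\ge A(w).
\]
Because $(Y,B_Y+E)$ is plt, equality would force $u=w$. So $A(u)-A(w)>0$.
\end{proof}

\section{Non-Archimedean functionals}\label{sec:na}

\subsection{Fubini--Study functions and Monge--Amp\`ere measures}
A norm $\chi$ is of \emph{finite type} if $\gr_\chi R$ is finitely generated. Equivalently, there are finitely many homogeneous generators $f_j\in\fm$ of $R$ and numbers $\lambda_j\in\RR$ such that each $\{\chi\ge\lambda\}$ is spanned by the monomials $\prod f_j^{k_j}$ with $\sum k_j\lambda_j\ge\lambda$. The space $\cH^{\na}(\xi)$ consists of the functions
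\[
\fs(\chi)\colon X^{\an}\setminus\{o\}\to\RR,\qquad v\mapsto\max_j\frac{\lambda_j-v(f_j)}{\deg f_j}.
\]
One gets the same space by asking only that the $f_j$ generate an $\fm$-primary ideal, since generators of $R$ can be added with $\lambda_j\ll0$. For an invariant valuation $v$, the definition says that
\begin{equation}\label{eq:fs}
\fs(\chi)(v)=\min\{c\in\RR: (c\xi)*v\ge\chi\}.
\end{equation}

Let $\varphi_\xi$ be the function of the trivial norm, and let $\vol(\xi)=n!\vol(\Delta)$. Using the calculus of~\cite{CLD}, Wu~\cite{Wu22} defines
\[
\ma(\varphi_1,\dots,\varphi_{n-1})=\frac1{\vol(\xi)}\,d'd''\varphi_1\wedge\dots\wedge d'd''\varphi_{n-1}\wedge d'd''\max\{\varphi_\xi,0\}
\]
for $\varphi_i=\fs(\chi_i)$. We write $\ma(\varphi)$ when all $\varphi_i$ equal $\varphi$. We use three properties of this construction.
\begin{enumerate}
\item[(a)] It is a probability measure with finite support in $X_0^\TT$~\cite[Corollary 5.7]{Wu22}.
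\item[(b)] For fixed $\chi_i$, the functions $\varphi_i$ vary locally uniformly with $\xi$~\cite[Lemma 2.11]{Wu24}, so the measure is weakly continuous in $\xi$~\cite[\S5.6]{CLD}.
\item[(c)] Let $\xi\in N$ be primitive, and let $V=\Proj R$ with its natural $\QQ$-polarization $L$. Restriction embeds $X_0^\TT$ in $V^{\an}$. Under this embedding, the $\varphi_i$ and their measure become the Fubini--Study potentials of the $\chi_i$ on $(V,L)$ and their mixed Monge--Amp\`ere measure in the sense of~\cite{BHJ17, BJ22}; see~\cite[Lemma 5.11 and Proposition 5.13]{Wu22}.
\end{enumerate}

\subsection{The Mabuchi and Ding functionals}
\begin{defn}[\cite{LW24}]
For $\varphi\in\cH^{\na}(\xi)$, set
\begin{align*}
E^{\na}(\varphi)&=\frac{A(\xi)}n\sum_{i=0}^{n-1}\int\varphi\,\ma(\varphi^{[i]},\varphi_\xi^{[n-1-i]}),\\
M^{\na}(\varphi)&=\int\big(A+A(\xi)\varphi\big)\ma(\varphi)-E^{\na}(\varphi),\\
D^{\na}(\varphi)&=\inf_v\big\{A(v)+A(\xi)\varphi(v)\big\}-E^{\na}(\varphi).
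\end{align*}
Here $[i]$ means that an entry is repeated $i$ times, and $v$ ranges over the quasi-monomial valuations in $X_0^\TT$.
\end{defn}

In~\cite{LW24} the Mabuchi functional is written as $H^{\na}-(I^{\na}-J^{\na})$. This is the same expression, since by definition $H^{\na}=\int A\,\ma(\varphi)$ and $I^{\na}-J^{\na}=E^{\na}-A(\xi)\int\varphi\,\ma(\varphi)$.

Up to normalization, part (1) below is the main theorem of~\cite{Wu22}. We repeat her argument because it fixes the constant and also gives (2).

\begin{prop}\label{prop:dictionary}
\leavevmode
\begin{enumerate}
\item If $\chi$ is a norm of finite type, then $E^{\na}(\fs(\chi))=\tS(\chi)$.
\item If $w=\ord_E$ for an invariant Koll\'ar component $E$, then $\ma(\fs(w))$ is the Dirac mass at $\bar w$.
\end{enumerate}
\end{prop}

\begin{proof}
Both sides of each identity are unchanged when $\xi$ is rescaled. They are continuous in $\xi$ by (b), Lemma~\ref{lem:S}, \eqref{eq:bar} and~\eqref{eq:twistA}. So we may assume that $\xi\in N$ is primitive, and use (c).

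On $(V,L)$, the energy of the Fubini--Study potential of $\chi$ is the limit, over divisible $k$, of $k^{-1}$ times the mean jumping number in degree exactly $k$; see~\cite[\S7]{BHJ17} and, for real weights, \cite[\S5]{BJ21}. The dimension in degree $k$ grows like $k^{n-1}$, so summing over degrees shows that this limit is $\frac{n+1}nS(\chi;\xi)$. This proves (1).

For (2), let $\cR$ be as in Lemma~\ref{lem:special}, graded by $\xi$. Then $\Proj\cR$ is a normal ample test configuration of $(V,L)$ with potential $\fs(w)$ and integral central fiber. By definition, its Monge--Amp\`ere measure is the Dirac mass at the valuation induced by that fiber. This valuation is $w|_{\kk(V)}=\bar w|_{\kk(V)}$.
\end{proof}

\section{The characterization of K-semistability}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (5). By~\eqref{eq:delta}, $\beta\ge0$ on all invariant valuations with finite log discrepancy. For a normal test configuration, Theorem~\ref{thm:fut} and~\eqref{eq:dominate} give
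\[
\fut(\cX,\cB;\xi,\eta)\ge\sum_i\theta_i\big(A(w_i)-\tS(\chi)\big)\ge\sum_i\theta_i\beta(w_i)\ge0.
\]
This proves (1), and (1) contains (4).

Still assuming (5), let $\varphi=\fs(\chi)$, and let $v\in X_0^\TT$ have $A(v)<\infty$. By~\eqref{eq:fs}, the twist $u=(\varphi(v)\xi)*v$ satisfies $u\ge\chi$. So~\eqref{eq:twistA} and Proposition~\ref{prop:dictionary}(1) give
\[
A(v)+A(\xi)\varphi(v)=A(u)\ge\tS(u)\ge\tS(\chi)=E^{\na}(\varphi).
\]
The resulting inequality is trivial when $A(v)=\infty$. Integrating it against $\ma(\varphi)$ proves (2), and taking the infimum over $v$ proves (3).

Conversely, assume one of (2), (3) and (4). Let $w=\ord_E$ for an invariant Koll\'ar component $E$. Let $(\cX,\cB;\xi,\eta)$ be its special test configuration, and put $\varphi=\fs(w)$. If $w=(c\xi)*\bar w$, then $\varphi(\bar w)=c$ by~\eqref{eq:fs}, so $A(\bar w)+A(\xi)\varphi(\bar w)=A(w)$. Since $\bar w$ is quasi-monomial, Proposition~\ref{prop:dictionary} and Lemma~\ref{lem:special} give
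\[
D^{\na}(\varphi)\le M^{\na}(\varphi)=\beta(w)=\fut(\cX,\cB;\xi,\eta).
\]
In each of the three cases, therefore, $\beta(w)\ge0$. Theorem~\ref{thm:approx} extends this inequality to all invariant valuations with finite log discrepancy, which is (5).
\end{proof}

\end{document}
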